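\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\kB}{\mathcal{B}}
\newcommand{\kC}{\mathcal{C}}
\newcommand{\kD}{\mathcal{D}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kH}{\mathcal{H}}
\newcommand{\kI}{\mathcal{I}}
\newcommand{\wK}{\widetilde{K}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\du}[2]{\langle #1,#2\rangle}

\title{Linear non-autonomous Cauchy problems\\
under Kato's conditions in non-reflexive spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
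\maketitle

\begin{abstract}
We study hyperbolic evolution equations whose generators are merely measurable
in time and satisfy Kato's stability and invariance conditions in separable
Banach spaces $Y\hookrightarrow X$. Neidhardt and Zagrebnov obtained a unique
propagator under any one of three assumptions on the dual spaces. We show that
none of them is needed if the closure in $X$ of the unit ball of $Y$ lies in
$Y$, and that in this case all data in $Y$ give strong solutions. This covers
weighted $L^1$ spaces and spaces of trace class operators. For general $Y$ the
three assumptions are replaced by a single weaker one. Finally, we show that
some additional assumption is indispensable even for bidirectional problems.
There is a strongly continuous family of group generators which satisfies the
forward and backward Kato conditions and has no propagator on any time
interval.
\end{abstract}

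\noindent{\bf AMS-subject classification:} Primary 34G10; Secondary 47D06, 35L90

\tableofcontents

\section{Introduction and setup of the problem}

The subject of this paper is the Cauchy problem
\begin{equation}\label{eq}
\frac{\partial}{\partial t}u(t)+A(t)u(t)=0,\qquad u(s)=u_s,\qquad
s,t\in\kI=(a,b),
\end{equation}
on a bounded interval, in a separable Banach space $X$. Each $A(t)$ is an
\emph{anti-generator}, that is, $-A(t)$ generates a $C_0$-semigroup, which
need not be holomorphic. One looks for a propagator $U(t,s)$ with
$u(t)=U(t,s)u_s$, either for $s\le t$ (the forward problem) or for all $s,t$
(the bidirectional problem).

The basic result is due to Kato \cite[Theorem 4.1]{Ka1}, see also \cite{Ka2}.
He assumed that the family is stable in $X$ and in an invariant Banach space
$Y\subseteq\dom(A(t))$, and that $A(\cdot)$ is continuous in the norm of
$\kB(Y,X)$. As Ishii \cite{Is} records, Kato also proposed to treat strongly
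continuous families. Kobayasi \cite{Ko} did so in the presence of an
intertwining isomorphism of $Y$ onto $X$, and Yagi \cite{Ya} for a class of
equations in reflexive spaces. Related results are found in \cite{Is,Ta,Sch}.
A second line of work considers the operator $\partial_t+A(\cdot)$ in
$L^p(\kI,X)$, see \cite{How,DI,N,SS}. There the difficulty is to show that
this operator has dense range.

Following the second line, Neidhardt and Zagrebnov \cite[Theorem 4.6]{NZ}
removed all continuity in time. They proved that \eqref{eq} has a unique
solution if Kato's stability and invariance conditions hold,
$\|A(\cdot)\|_{\kB(Y,X)}$ is essentially bounded, and one of the following is
true, where $\widehat A(t)$ is the part of $A(t)$ in $Y$:
\begin{itemize}
\item[$(A_1)$] $Y^*$ has the Radon--Nikod\'ym property;
\item[$(A_2)$] $\widehat A(t)^*$ is densely defined for a.e.\ $t$;
\item[$(A_3)$] $A(t)^*$ is densely defined for a.e.\ $t$.
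\end{itemize}
These assumptions are automatic in reflexive spaces, but they exclude the
natural spaces for Kolmogorov and kinetic equations. Indeed, if $X$ and $Y$
are $L^1$ spaces and $A(t)$, $\widehat A(t)$ are unbounded, then all three
fail, the last two by Lotz's theorem \cite{Lo}.

We regard $X^*$ as a subspace of $Y^*$, put
$B(t):=A(t)\!\upharpoonright\! Y\in\kB(Y,X)$, and use instead one of the
conditions
\begin{itemize}
\item[$(B_1)$] the closure in $X$ of the unit ball of $Y$ is contained in $Y$;
\item[$(B_2)$] there is a separable subspace $Z\subseteq Y^*$ such that, for
a.e.\ $t$, the range of $B(t)^*$ lies in the norm closure of $X^*+Z$ in $Y^*$.
\end{itemize}
Condition $(B_1)$ does not involve the operators, and in examples it is
Fatou's lemma. Condition $(B_2)$ follows from each of $(A_1)$--$(A_3)$. We
prove that either one gives a unique propagator, even when
$\|A(\cdot)\|_{\kB(Y,X)}$ is only integrable. Under $(B_1)$ we also obtain
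strong solutions for all $u_s\in Y$ (Theorem \ref{main}). The proof estimates
solutions of the adjoint equation by a variational argument of Bishop--Phelps
type \cite{BP,BB}.

It is natural to ask whether the additional assumption can be dropped
altogether, at least for group generators which are stable in both directions
of time, as in \cite[Theorem 4.13]{NZ}. The answer is negative. We construct
such a family, strongly continuous in $t$, for which no propagator exists on
any subinterval (Theorem \ref{counter}). Thus even two-sided stability does
not allow one to replace norm continuity by strong continuity in Kato's
theorem. We do not claim that $(B_1)$ or $(B_2)$ is necessary for an
individual family, and we do not decide the special case of groups which are
isometric in both $X$ and $Y$.

Section 2 fixes the notions of solution and of Kato condition. Section 3
contains the estimate for the adjoint equation, from which the existence
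theorem is derived in Section 4. Examples and counterexamples are given in
Section 5.

\section{Evolution generators and Kato conditions}

\subsection{Forward generators}

We use the terminology of \cite{NZ}. A \emph{forward propagator} is a bounded,
strongly continuous family $U(t,s)\in\kB(X)$, $a<s\le t<b$, with $U(t,t)=I$
and $U(t,r)U(r,s)=U(t,s)$. For $1\le p<\infty$ its \emph{forward generator}
$K$ in $L^p(\kI,X)$ is defined by
\[
(e^{-\sigma K}f)(t)=U(t,t-\sigma)f(t-\sigma),
\]
the right-hand side being zero if $t-\sigma\le a$. Let $D=\partial_t$ with
domain $\{u\in H^{1,p}(\kI,X):u(a)=0\}$, and let $A$ be the maximal operator of
multiplication by $A(\cdot)$. Put $\wK:=D+A$ on $\dom(D)\cap\dom(A)$. The
family $\{A(t)\}$ is always assumed \emph{measurable}, meaning that its
resolvent is strongly measurable.

\begin{defi}
The forward equation \eqref{eq} is \emph{well-posed} for $p$ if the set
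$\{u(t):u\in\dom(\wK)\}$ is dense in $X$ for each $t\in\kI$. A forward
propagator is a \emph{solution} if its forward generator extends $\wK$.
\end{defi}

\begin{prop}[{\cite[Theorem 2.4]{NZ}}]\label{closure}
If \eqref{eq} is well-posed and $\wK$ has a closure which is an
anti-generator, then \eqref{eq} has exactly one solution.
\end{prop}

Since $(K^{-1}f)(t)=\int_a^tU(t,r)f(r)\,dr$, every solution satisfies
\begin{equation}\label{duh}
u(t)-U(t,s)u(s)=\int_s^tU(t,r)(\wK u)(r)\,dr,\qquad u\in\dom(\wK).
\end{equation}

\subsection{Kato conditions}

The family is \emph{forward stable} if there are $M\ge1$ and $\beta\ge0$ such
that
\begin{equation}\label{stab}
\|e^{-\sigma_nA(t_n)}\cdots e^{-\sigma_1A(t_1)}\|\le
Me^{\beta(\sigma_1+\dots+\sigma_n)}
\end{equation}
for all $n$, all $\sigma_i\ge0$ and a.e.\ $t_1\le\dots\le t_n$. We call such
products \emph{ordered}.

\begin{defi}
Let $Y$ be a separable Banach space, densely and continuously embedded in $X$,
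and let $1\le p\le\infty$. The \emph{forward Kato condition of order $p$} holds
if:
\begin{itemize}
\item[(i)] $\{A(t)\}$ is forward stable in $X$;
\item[(ii)] for a.e.\ $t$ the semigroup $e^{-\sigma A(t)}$ restricts to a
$C_0$-semigroup on $Y$, and the anti-generators $\widehat A(t)$ of the
restrictions form a measurable, forward stable family in $Y$;
\item[(iii)] $Y\subseteq\dom(A(t))$ for a.e.\ $t$, and
$\alpha(t):=\|B(t)\|_{\kB(Y,X)}$ belongs to $L^p(\kI)$.
\end{itemize}
The \emph{backward} condition is the forward one for $\{-A(a+b-t)\}$.
\end{defi}

The condition used in \cite{NZ} is the one of order $\infty$. The functions
$t\mapsto e^{-\sigma A(t)}y\in Y$ and $t\mapsto A(t)y\in X$, $y\in Y$, are
measurable, being limits of expressions in the resolvents. Hence so is
$\alpha$. Under the condition of order $p$, the domain of $\wK$ contains
$\phi(\cdot)y$ whenever $y\in Y$, $\phi\in C^1[a,b]$ and $\phi(a)=0$. So
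\eqref{eq} is well-posed, and by \eqref{duh} every solution satisfies Kato's
identity
\begin{equation}\label{kato}
U(t,s)y=y-\int_s^tU(t,r)A(r)y\,dr,\qquad y\in Y.
\end{equation}

Adding a constant to $A(t)$ affects none of our assumptions and only multiplies
the propagator by an exponential. In the proofs of Sections 2--4 we therefore
assume that \eqref{stab} holds in $X$ and in $Y$ with $\beta=0$ and the same
$M$. Closed unit balls are denoted by $B_Y$, $B_{X^*}$, etc.

\begin{lem}\label{balls}
There is a set $\kE\subseteq\kI$ of full measure such that \eqref{stab} holds
in $X$ and $Y$ for all ordered products with times in $\kE$. Moreover, there
are closed convex sets $B_t\subseteq Y$, $t\in[a,b]$, such that
\[
M^{-1}B_Y\subseteq B_s\subseteq B_t\subseteq B_Y\quad(s\le t),\qquad
e^{-\sigma A(t)}B_t\subseteq B_t\quad(t\in\kE,\ \sigma\ge0).
\]
\end{lem}

\begin{proof}
Let $\kE$ consist of the points at which the pointwise statements in (ii) and
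(iii) hold and the functions $r\mapsto e^{-\sigma A(r)}y\in Y$ are
approximately continuous, for rational $\sigma$ and $y$ in a countable dense
set. For rational $\sigma$ the bound for a single factor passes to the points
of $\kE$. Hence approximate continuity holds there for all vectors, in both
spaces. By telescoping, a product with rational $\sigma_i$, applied to a
vector, is approximately continuous at each tuple $t_1<\dots<t_n$ from $\kE$,
so it satisfies \eqref{stab}. Factors with equal times can be merged, and real
$\sigma_i$ are reached by strong continuity.

Now let $B_t$ be the set of $y\in Y$ such that $\|\Pi y\|_Y\le1$ for every
ordered product $\Pi$ with times in $\kE\cap[t,b)$, the empty product
included.
\end{proof}

We write $C_t$ and $C$ for the closures of $B_t$ and $B_Y$ in $X$. For
$t\in\kE$ the semigroup leaves $C_t$ invariant, and
\begin{equation}\label{speed}
\|x-e^{-\sigma A(t)}x\|_X\le M\alpha(t)\sigma,\qquad x\in C.
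\end{equation}

\section{The adjoint equation}

Throughout this section we assume the forward Kato condition of order $1$ and
one of $(B_1)$, $(B_2)$.

\begin{defi}
Let $a\le s<s'\le b$. A function $g:[s,s']\to Y^*$ is an \emph{adjoint
solution} if it agrees a.e.\ with a $w^*$-measurable $X^*$-valued function,
$k(t):=\alpha(t)\|g(t)\|_{X^*}$ is integrable, and
\[
\du{y}{g(t)-g(s)}=\int_s^t\du{A(r)y}{g(r)}\,dr,\qquad y\in Y,\quad
t\in[s,s'].
\]
\end{defi}

An adjoint solution is norm continuous in $Y^*$, so all its values lie in the
closure of $X^*$. On $B_Y$, a functional in this closure is a uniform limit of
elements of $X^*$. It therefore extends to an $X$-continuous function on $C$
with the same supremum. In this sense $\du{x}{g(t)}$ is bounded and jointly
continuous on $[s,s']\times C$, and
\begin{equation}\label{ac}
|\du{x}{g(t')-g(t)}|\le\int_t^{t'}k(r)\,dr,\qquad x\in C,\quad t\le t'.
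\end{equation}
The point of the next lemma is that the null set does not depend on $x$.

\begin{lem}\label{deriv}
Let $g$ be an adjoint solution. For all $t\in(s,s')$ outside a null set and
all $x\in C_t$, the right derivative of $\du{x}{g(\cdot)}$ at $t$ exists and is
a cluster point of the sequence $n\du{x-e^{-A(t)/n}x}{g(t)}$.
\end{lem}

\begin{proof}
Put $h(t):=B(t)^*g(t)$. Let $t\in\kE$, with $g(t)\in X^*$, be a Lebesgue point
of $k$ and of $\du{y}{h(\cdot)}$ for all $y$ in a countable dense subset of
$Y$. Then
\[
h_\delta:=\delta^{-1}\big(g(t+\delta)-g(t)\big)\longrightarrow h(t)\qquad
(\delta\downarrow0)
\]
in the $w^*$-topology of $Y^*$. Under $(B_1)$ we have $x\in Y$, and the
assertion follows.

Assume $(B_2)$, let $\{z_i\}$ be dense in $Z$, and put
\[
W_m:=mB_{X^*}+\Big\{\sum_{i\le m}c_iz_i:\ |c_i|\le m\Big\}.
\]
These sets are increasing, convex and $w^*$-compact in $Y^*$. By the
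Hahn--Banach theorem,
\[
\dist(h,W_m)=\sup_{y\in B_Y}\Big(\real\du{y}{h}-\sup_{w\in W_m}\real\du{y}{w}
\Big),\qquad h\in Y^*.
\]
Consequently $\rho_m(r):=\dist(h(r),W_m)\le k(r)$ is measurable, and
$\dist(h_\delta,W_m)\le\delta^{-1}\int_t^{t+\delta}\rho_m$. By $(B_2)$ we have
$\rho_m\to0$ a.e. So we may require in addition that $t$ is a Lebesgue point
of every $\rho_m$ and that $\rho_m(t)\to0$.

Given $x\in C_t$, choose $x_n\in B_t$ with $\|x_n-x\|_X\le n^{-2}$ and set
\[
y_n:=n\int_0^{1/n}e^{-\sigma A(t)}x_n\,d\sigma\in B_t.
\]
Then $y_n\to x$ and $A(t)y_n-n(x-e^{-A(t)/n}x)\to0$ in $X$. Pass to a
subsequence along which every $\du{y_n}{z_i}$ converges. For each $m$,
\[
\kappa_{n,m}:=\sup_{l\ge n}\sup_{w\in W_m}|\du{y_l-y_n}{w}|\longrightarrow0
\qquad(n\to\infty).
\]
Since $\du{x}{h_\delta}=\lim_l\du{y_l}{h_\delta}$, this number differs from
$\du{y_n}{h_\delta}$ by at most $\kappa_{n,m}+2\dist(h_\delta,W_m)$. Hence
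\[
\limsup_{\delta\downarrow0}|\du{x}{h_\delta}-\du{A(t)y_n}{g(t)}|
\le\kappa_{n,m}+2\rho_m(t).
\]
Letting $n\to\infty$ and then $m\to\infty$, we see that
$\lim_\delta\du{x}{h_\delta}$ and $\lim_n\du{A(t)y_n}{g(t)}$ exist and are
equal.
\end{proof}

We shall use the ordering principle of Brezis and Browder \cite{BB}. Suppose
that every increasing sequence in an ordered set has an upper bound, and let
$\Psi$ be an increasing real function on the set, bounded above. Then above
every element there is an element $m$ such that $\Psi(m')=\Psi(m)$ for all
$m'\succeq m$.

\begin{prop}\label{adjoint}
Every adjoint solution on $[s,s']$ satisfies
\[
\|g(s)\|_{Y^*}\le M\|g(s')\|_{Y^*}.
\]
\end{prop}

\begin{proof}
Enlarge the null set of Lemma \ref{deriv} so that it contains $s$, and so that
every point $t$ outside it lies in $\kE$, is a Lebesgue point of $\alpha$ and
has $g(t)\in X^*$. Given $\varepsilon>0$, cover this null set by a relatively
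open set $O\subseteq[s,s']$ with $\int_Ok<\varepsilon$. On the set of pairs
$(t,x)$ with $t\in[s,s']$ and $x\in C_t$, define
\[
\Psi(t,x):=\real\du{x}{g(t)}+\int_s^t\big(\varepsilon+\varepsilon M\alpha(r)
+1_O(r)k(r)\big)\,dr.
\]
Write $(t,x)\preceq(t',x')$ if
\[
t\le t'\quad\text{and}\quad
\Psi(t',x')-\Psi(t,x)\ge\varepsilon\|x'-x\|_X.
\]
Since $\Psi$ is bounded, an increasing sequence converges in $\bR\times X$. Its
limit is an admissible pair, because the $C_t$ are closed and increasing, and
it is an upper bound, because $\Psi$ is continuous.

Let $y\in B_s$. The ordering principle gives $(t,x)\succeq(s,y)$ such that
\begin{align}
\real\du{x'}{g(t)}-\real\du{x}{g(t)}&\le\varepsilon\|x'-x\|_X,
&&x'\in C_t,\label{max1}\\
\Psi(t',x)&\le\Psi(t,x),&&t\le t'\le s'.\label{max2}
\end{align}
Suppose that $t<s'$. If $t\in O$, then \eqref{ac} gives
$\Psi(t',x)-\Psi(t,x)\ge\varepsilon(t'-t)$ for $t'$ slightly larger than $t$,
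contrary to \eqref{max2}. If $t\notin O$, then \eqref{max1} and \eqref{speed}
give
\[
n\real\du{x-e^{-A(t)/n}x}{g(t)}\ge-\varepsilon M\alpha(t).
\]
By Lemma \ref{deriv} the lower right derivative of $\Psi(\cdot,x)$ at $t$ is
then at least $\varepsilon$, again contrary to \eqref{max2}. Thus $t=s'$, and
\[
\real\du{y}{g(s)}\le\Psi(s',x)\le\|g(s')\|_{Y^*}
+\varepsilon\big(b-a+M\|\alpha\|_{L^1}+1\big).
\]
It remains to let $\varepsilon\to0$ and to use $M^{-1}B_Y\subseteq B_s$.
\end{proof}

\section{Solutions of evolution equations}

\subsection{Forward evolution equations}

\begin{theo}\label{main}
Let $\{A(t)\}_{t\in\kI}$ be a measurable family of anti-generators in $X$ which
satisfies the forward Kato condition of order $p\in[1,\infty)$. Assume $(B_1)$
or $(B_2)$.
\begin{itemize}
\item[\rm(i)] The forward equation \eqref{eq} is well-posed for $p$, the
closure of $\wK$ is an anti-generator in $L^p(\kI,X)$, and there is a unique
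solution $U$. It is the only forward propagator satisfying \eqref{kato}, and
so it does not depend on $p$.
\item[\rm(ii)] Under $(B_1)$ the operators $U(t,s)$ map $Y$ into itself and are
uniformly bounded in $\kB(Y)$. For $y\in Y$ the function $u=U(\cdot,s)y$
belongs to $H^{1,p}((s,b),X)$. It is the only function in $H^{1,1}((s,b),X)$
with $u(s)=y$, $u(t)\in\dom(A(t))$ and $u'(t)+A(t)u(t)=0$ a.e.
\end{itemize}
\end{theo}

\begin{proof}
(i) Well-posedness was noted in Section 2. We renorm as in
\cite[Lemmas 3.4 and 4.2]{NZ}. Any product of operators $e^{-\tau D}$ and
$e^{-\sigma A}$ acts as a shift followed by an ordered product, so its norm is
at most $M$ by Lemma \ref{balls}. The supremum of $\|\Pi f\|$ over these
products $\Pi$ is an equivalent norm in which both semigroups are contractive.
In this norm $\wK$ is accretive. By the Lumer--Phillips theorem it suffices to
show that $\wK+1$ has dense range. Multiplication by $e^t$ makes $\wK+1$
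similar to $\wK$, so we may consider $\wK$.

A functional vanishing on the range of $\wK$ is represented by a
$w^*$-measurable $\gamma:\kI\to X^*$ with $\|\gamma(\cdot)\|\in L^q(\kI)$,
$1/p+1/q=1$, see \cite{CM}. Define $g:[a,b]\to Y^*$ by
\[
\du{y}{g(t)}:=-\int_t^b\du{A(r)y}{\gamma(r)}\,dr.
\]
Testing with $\phi(\cdot)y$, where $\phi\in C^1[a,b]$ and $\phi(a)=0$, and
integrating by parts, we get $\int\phi'\,\du{y}{\gamma-g}\,dt=0$. As $Y$ is
separable, $g=\gamma$ a.e. So $g$ is an adjoint solution with $g(b)=0$, and
Proposition \ref{adjoint} yields $\gamma=0$. Proposition \ref{closure} now
gives the unique solution $U$.

If $V$ also satisfies \eqref{kato} and $x^*\in X^*$, then
$r\mapsto(U(t,r)-V(t,r))^*x^*$ is an adjoint solution on $[s,t]$ which vanishes
at $t$. Hence $U=V$.

(ii) The linear span of $C$, normed by the gauge of $C$, is a Banach space. By
$(B_1)$ it equals $Y$, so $C$ is bounded in $Y$ by the open mapping theorem.
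Proposition \ref{adjoint}, applied to $U(t,\cdot)^*x^*$, gives
\[
|\du{U(t,s)y}{x^*}|\le M\|y\|_Y\|x^*\|_{Y^*},\qquad x^*\in X^*.
\]
By the bipolar theorem $U(t,s)y\in M\|y\|_YC$. This proves the first
assertion.

By \eqref{kato},
\[
u(t+\delta)-u(t)=-\int_t^{t+\delta}U(t+\delta,r)A(r)u(t)\,dr,
\]
so $u$ is absolutely continuous in $X$. Since $Y$ is separable and
$\alpha\in L^1$, almost every $t$ is a Lebesgue point of $A(\cdot)y'$ for all
$y'\in Y$ simultaneously. At such a point $u$ has the right derivative
$-A(t)u(t)$. This function is measurable and bounded by a multiple of
$\alpha$. Testing with functionals shows that $u$ is its indefinite integral.

Finally, let $v$ be another function with the stated properties. Multiply it
by a cut-off vanishing near $s$ and apply \eqref{duh} with $p=1$. This gives
$v(t)=U(t,r)v(r)$ for $s<r\le t$, and we let $r\downarrow s$.
\end{proof}

The following observation shows that Theorem \ref{main} contains
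\cite[Theorem 4.6]{NZ}.

\begin{prop}
Each of $(A_1)$, $(A_2)$, $(A_3)$ implies $(B_2)$. So does weak compactness of
$B(t):Y\to X$ for a.e.\ $t$.
\end{prop}

\begin{proof}
Since $Y$ is separable, $(A_1)$ means that $Y^*$ is separable, and we take
$Z=Y^*$. In the other cases we take $Z=\{0\}$. For $x^*\in X^*$ and
$\lambda>0$ the functional
\[
B(t)^*(I+\lambda A(t)^*)^{-1}x^*=(I+\lambda\widehat A(t)^*)^{-1}B(t)^*x^*
\]
belongs to $X^*$, because $A(t)(I+\lambda A(t))^{-1}\in\kB(X)$. As
$\lambda\to0$ it tends to $B(t)^*x^*$ in the norm of $Y^*$ under $(A_2)$ or
$(A_3)$. If $B(t)$ is weakly compact, then $B(t)^*$ is $w^*$-to-weak
continuous, so the convergence holds weakly in $Y^*$. This suffices by Mazur's
theorem.
\end{proof}

\subsection{Backward and bidirectional evolution equations}

The reflection $t\mapsto a+b-t$ turns Theorem \ref{main} into the
corresponding statement for the backward equation. By \cite[Theorem 2.12]{NZ},
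if both equations are well-posed and the closures of the forward and backward
evolution operators are an anti-generator and a generator, respectively, then
the two solutions are mutually inverse and form the unique bidirectional
solution. This gives:

\begin{cor}\label{bidir}
Let $\{A(t)\}_{t\in\kI}$ be a measurable family of group generators which
satisfies the forward and backward Kato conditions of order $p\in[1,\infty)$.
If $(B_1)$ or $(B_2)$ holds, then the bidirectional equation \eqref{eq} is
well-posed for $p$ and has a unique solution.
\end{cor}

\section{Examples}

\subsection{Spaces of $L^1$ type}

Condition $(B_1)$ holds whenever $\|\cdot\|_Y$, extended by $+\infty$ outside
$Y$, is a supremum of continuous seminorms on $X$. This is the case for:
\begin{itemize}
\item separable $X=L^1(\nu)$ and $Y=L^1(w\nu)$, with a weight $w\ge1$;
\item the trace class $X$ on a separable Hilbert space and
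$Y=\Lambda^{-1}X\Lambda^{-1}$, with $\Lambda\ge I$ self-adjoint;
\item the Besov spaces $X=B^{s}_{q,1}(\bR^d)$ and $Y=B^{s'}_{q,1}(\bR^d)$, with
$s<s'$ and $1\le q<\infty$.
\end{itemize}
One truncates the weight, the operator $\Lambda$ and the dyadic sum,
respectively. For these pairs the Kato condition of order $1$ alone yields a
unique propagator and strong solutions.

\subsection{A moving discontinuity}

For $X=L^1(\bR)$ and $Y=H^{1,1}(\bR)$ condition $(B_1)$ fails, and so may
uniqueness. The mechanism is familiar from transport equations with
compressive discontinuous coefficients, cf.\ \cite{BJ}. Let
\[
A(t):=\big(2-\sgn(x-2t)\big)\partial_x,\qquad\dom(A(t))=Y.
\]
Here $e^{-\sigma A(t)}f=f\circ\varphi^{-1}$, where $\varphi$ is piecewise
affine with slopes $1$ and $1/3$. These are contraction semigroups of class
$C_0$ on $X$ and on $Y$, so the forward Kato condition of order $\infty$
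holds. Put $(T(\tau)f)(x):=f(x+\tau\sgn x)$. For an even function $h\in X$ put
\[
T_h(\tau)f:=T(\tau)f+\int_0^\tau\big(f(r)-f(-r)\big)T(\tau-r)h\,dr.
\]
The integral is an even function of $x$, and it follows by direct computation
that $T_h$ is a $C_0$-semigroup. Its generator acts on $Y$ as
$\sgn(x)\partial_x$, since elements of $Y$ are continuous at $0$. With
$R(t)f:=f(\cdot-2t)$, the propagators $R(t)T_h(t-s)R(-s)$ therefore satisfy
\eqref{kato}. Thus their forward generators agree with $\wK$ on the functions
$u\in C^1([a,b],Y)$ with $u(a)=0$. These form a core of $\wK$, by one-sided
mollification in time. So each $h$ gives a solution, and different $h$ give
different solutions.

\subsection{Group generators without a propagator}

The preceding family is not backward stable. We now show that two-sided
stability does not even guarantee existence. Let $\kI=(0,1)$.

The groups will come from measure preserving flows on a space with infinitely
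many levels. They imitate, in a reversible way, an explosive birth process. A
level is switched on when the preceding one has been filled. With $t$ frozen
only one new level can be reached, whereas with $t$ running all levels are
passed in a short time.

\subsubsection*{The state space}

Put $L_0:=1$ and $L_k:=2^{5k+9}L_{k-1}^2$. Let $\kD_k$ be the partition of
$[0,1)$ into $L_k$ half-open intervals of equal length, the \emph{cells of
level $k$}. For $Q\in\kD_k$, $k\ge1$, let $\widehat Q\in\kD_{k-1}$ be the cell
containing $Q$.

Let $v_k$ be a Fej\'er mean of the $4L_k$-periodic extension of
$(1-|\tau|)_+$. Then $0\le v_k\le v_k(0)\le1$, since the Fourier coefficients
are non-negative, and $|v_k'|\le1$. We take the degree so large that
\begin{equation}\label{fejer}
v_k(0)-v_k(\tau)\ge\min\{1,|\tau|\}-2^{-k}L_k^{-1},\qquad|\tau|\le L_k.
\end{equation}
Let $\mathcal P_k$ be the space of real trigonometric polynomials of this
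period and of at most this degree, with the supremum norm. The shifts
$S(\tau)\xi:=\xi(\cdot+\tau)$ are isometries of $\mathcal P_k$. Set
\[
\Omega_k:=(\mathcal P_k\times\mathbb C)^{\kD_k},\qquad
\Omega:=\prod_{k\ge1}\Omega_k.
\]
For $\omega=(\xi_Q,\eta_Q)_Q\in\Omega$ define
\[
N(\omega):=\max\Big\{1,\ \sup_k\sum_{Q\in\kD_k}\|\xi_Q\|,\
\sup_t\sum_{Q\ni t}\|\xi_Q'\|,\ \sup_Q|\eta_Q|\Big\}.
\]
When two states $\omega,\tilde\omega$ are compared, $\delta$ denotes the
difference of corresponding quantities. For $n\ge1$ and $j\ge0$ put
\[
r_k:=\frac1{L_k}\sum_{Q\in\kD_k}\|\delta\xi_Q\|,\qquad
d_{n,j}(\omega,\tilde\omega):=\sum_{k\le n}2^{(j-k)_+}r_k
+\max_{k\le n}\frac1{L_k}\sum_{Q\in\kD_k}|\delta\eta_Q|.
\]

Fix a smooth non-decreasing function $\theta$ with $\theta=0$ on $(-\infty,1]$,
$\theta=1$ on $[4,\infty)$ and $\theta'\le1/2$. Let $\prec$ order the cells
within each level, either always from left to right or always from right to
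left. Given real numbers $\tau_Q$, we define a map $\omega\mapsto\omega^+$ by
recursion, first in $k$ and then along $\prec$. Put $g_{[0,1)}:=1$,
$G_Q:=g_Q^2$, and for $Q\in\kD_k$
\begin{equation}\label{sweep}
\begin{gathered}
z_Q:=\sum_{P\prec Q}\xi_P^+(0)+\sum_{P\succ Q}\xi_P(0),\qquad
g_Q:=g_{\widehat Q}\,\theta(z_Q),\qquad p_Q:=G_{\widehat Q}-G_Q,\\
\xi_Q^+:=p_Qv_k+S(\tau_Q)(\xi_Q-p_Qv_k),\qquad
\eta_Q^+:=G_Q+e^{i\tau_Q}(\eta_Q-G_Q).
\end{gathered}
\end{equation}
Write $m_Q:=\min\{1,|\tau_Q|\}$. We call the map a \emph{sweep} if
\begin{equation}\label{sched}
|\tau_P|\le L_k\quad\text{and}\quad\sum_{Q:\,\widehat Q=P}|Q|\,m_Q\le|P|\,m_P
\qquad(P\in\kD_k,\ k\ge1).
\end{equation}
For a sweep, the numbers $a_Q:=v_k(0)-v_k(\tau_Q)$ satisfy
\begin{equation}\label{am}
0\le a_Q\le\|v_k-S(\tau_Q)v_k\|\le m_Q\le a_Q+2^{-k}L_k^{-1},
\end{equation}
and $\xi_Q^+(0)=\xi_Q(\tau_Q)+a_Qp_Q$.

\begin{lem}\label{lip}
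Every sweep has the following properties.
\begin{itemize}
\item[\rm(i)] $\sum_{Q\in\kD_k}m_Qp_Q\le6+\sum_{Q\in\kD_k}\|\xi_Q\|$ for all
$k$, and $N(\omega^+)\le8N(\omega)$.
\item[\rm(ii)] If $N(\omega),N(\tilde\omega)\le8^j$, then
$d_{n,j+1}(\omega^+,\tilde\omega^+)\le100\,d_{n,j}(\omega,\tilde\omega)$ for all
$n$.
\end{itemize}
\end{lem}

\begin{proof}
Sums over cells refer to level $k$ unless indicated otherwise.

(i) If $Q$ is the last cell with $p_Q>0$, then
$4>z_Q\ge\sum_{P\prec Q}a_Pp_P-\sum\|\xi_P\|$. Hence
$\sum a_Pp_P\le5+\sum\|\xi_P\|$, and \eqref{am} gives the first claim. The
second follows from
\[
\|\xi_Q^+\|\le\|\xi_Q\|+m_Qp_Q,\qquad
\|(\xi_Q^+)'\|\le\|\xi_Q'\|+2p_Q,\qquad|\eta_Q^+|\le|\eta_Q|+2,
\]
because the sum of $p_Q$ over the cells of all levels containing a given $t$
telescopes and is at most $1$.

(ii) We have $p_Q=G_{\widehat Q}\,\psi(z_Q)$, where $\psi:=1-\theta^2$ and
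$-1\le\psi'\le0$. Put $b_Q:=\min\{\psi(z_Q),\psi(\tilde z_Q)\}$. Then there are
$c_Q\in[0,1]$ such that
\begin{equation}\label{diff}
\delta p_Q=b_Q\,\delta G_{\widehat Q}-c_Q\,\delta z_Q,\qquad
\delta G_Q=(1-b_Q)\,\delta G_{\widehat Q}+c_Q\,\delta z_Q.
\end{equation}
Introduce $R_k:=r_1+\dots+r_k$, $R_0:=\Delta_0:=0$ and
\[
\Delta_k:=\frac1{L_k}\sum m_Q|\delta G_Q|,\qquad
E_k:=\frac1{L_k}\sum m_Qb_Q|\delta G_{\widehat Q}|.
\]
By \eqref{sched},
\begin{equation}\label{parent}
E_k\le\frac1{L_k}\sum m_Q|\delta G_{\widehat Q}|\le\Delta_{k-1}.
\end{equation}

We first derive an $\ell^1$ estimate, as for monotone conservative difference
schemes \cite{CT}. Number the cells of level $k$ along $\prec$. Then
\[
z_{i+1}=z_i+a_ip_i+\xi_i(\tau_i)-\xi_{i+1}(0),
\]
where for $i=L_k$ we put $\xi_{i+1}:=0$ and take this as a definition. By
\eqref{diff},
\[
|\delta z_{i+1}|+a_ic_i|\delta z_i|\le|\delta z_i|
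+m_ib_i|\delta G_{\widehat Q_i}|+\|\delta\xi_i\|+\|\delta\xi_{i+1}\|.
\]
Since $|\delta z_1|\le L_kr_k$, summation shows that both $\max|\delta z_Q|$
and $\sum a_Qc_Q|\delta z_Q|$ are at most $L_k(3r_k+E_k)$. With \eqref{am} we
get
\begin{equation}\label{cz}
\frac1{L_k}\sum m_Qc_Q|\delta z_Q|\le(1+2^{-k})(3r_k+E_k).
\end{equation}
Now \eqref{diff}--\eqref{cz} give $\Delta_k\le(1+2^{-k})(3r_k+\Delta_{k-1})$.
As $\prod_k(1+2^{-k})\le3$, it follows that
\begin{equation}\label{crude}
\Delta_k\le9R_k,\qquad E_k\le9R_{k-1},\qquad
\max_{Q\in\kD_k}|\delta z_Q|\le9L_kR_k.
\end{equation}
In particular $|\delta g_Q|\le\frac12\sum_{l\le k}9L_lR_l\le9L_kR_k$ for
$Q\in\kD_k$.

For $k>j$ the bound on $E_k$ can be improved. Indeed,
\[
b_Q|\delta G_{\widehat Q}|
=b_Q(g_{\widehat Q}+\tilde g_{\widehat Q})|\delta g_{\widehat Q}|
\le\big(\sqrt{p_Q}+\sqrt{\tilde p_Q}\big)\,9L_{k-1}R_{k-1}.
\]
By (i), both $\sum m_Qp_Q$ and $\sum m_Q\tilde p_Q$ are at most
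$6+8^j\le8^k$. The Cauchy--Schwarz inequality and the choice of $L_k$ give
\begin{equation}\label{fine}
E_k\le18L_{k-1}(8^k/L_k)^{1/2}R_{k-1}\le2^{-k}R_{k-1},\qquad k>j.
\end{equation}
Let $\Sigma:=\sum_{k\le n}2^{(j-k)_+}r_k$. Using \eqref{crude} for $k\le j$ and
\eqref{fine} for $k>j$, we obtain $\sum_{k\le n}2^{(j-k)_+}E_k\le10\Sigma$.
Further, by \eqref{diff} and \eqref{cz},
\[
r_k^+\le r_k+\frac1{L_k}\sum m_Q|\delta p_Q|\le7r_k+3E_k.
\]
Hence $\sum_{k\le n}2^{(j+1-k)_+}r_k^+\le74\Sigma$. Finally,
$|\delta\eta_Q^+|\le|\delta\eta_Q|+2m_Q|\delta G_Q|$, so the second term of
$d_{n,j}$ increases by at most $2\max_{k\le n}\Delta_k\le18\Sigma$.
\end{proof}

\subsubsection*{The flows}

Define continuous functions
\[
\chi_k(t):=\min\Big\{1,\ \min_{1\le l\le k}2^l\dist(L_lt,\mathbb Z)\Big\}.
\]
They decrease with $k$, and $\chi_k$ vanishes at the endpoints of the cells of
level $k$. The $l$-th term is less than $1$ on a set of measure at most
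$2^{1-l}$. By the Borel--Cantelli lemma, $\chi:=\inf_k\chi_k$ is therefore
positive a.e.

Let $t\in\kI$, $\sigma\in\bR$ and $1\le n\le\infty$. We denote by
$\varphi^{t,n}_\sigma$ the map \eqref{sweep} with $\tau_Q=\sigma L_k\chi_k(t)$
if $t\in Q\in\kD_k$, $k\le n$, and $\tau_Q=0$ otherwise. Only cells containing
$t$ are changed, and their $p_Q$ and $G_Q$ depend only on cells not containing
$t$. Hence the choice of $\prec$ is irrelevant, and
$\sigma\mapsto\varphi^{t,n}_\sigma$ is a group.

Apply $\varphi^{t_1,n}_{\sigma_1},\varphi^{t_2,n}_{\sigma_2},\dots$ in turn,
for a finite monotone sequence $t_i$. The times belonging to a cell $Q$ are
consecutive. While they act, the cells preceding $Q$ or one of its ancestors
have their final values, and those following it have their initial values. So
$p_Q$ and $G_Q$ stay constant, and the composition is again of the form
\eqref{sweep}, with
\[
\tau_Q=L_k\sum_{t_i\in Q}\sigma_i\chi_k(t_i),\qquad Q\in\kD_k,\quad k\le n.
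\]
Suppose that the $\sigma_i$ have a common sign and $\sum|\sigma_i|\le1$. Then
\[
|Q|\,m_Q=\min\Big\{|Q|,\ \sum_{t_i\in Q}|\sigma_i|\chi_k(t_i)\Big\},
\]
and \eqref{sched} follows from $\chi_{k+1}\le\chi_k$. Thus \emph{every such
composition is a sweep}.

Let $O_k\subseteq\Omega_k$ be the set on which
$\|\xi_Q\|,\|\xi_Q'\|,|\eta_Q|\le L_k^{-1}$ for all $Q\in\kD_k$. Let $\mu_k$ be
Lebesgue measure on $\Omega_k$, normalized by $\mu_k(O_k)=1$. Put
\[
\Theta_K:=\prod_{k\le K}\Omega_k\times\prod_{k>K}O_k,\qquad
\Theta:=\bigcup_{K\ge1}\Theta_K.
\]
Let $\mu$ be the $\sigma$-finite measure on $\Theta$ which restricts to the
product measure on each $\Theta_K$. The function $N$ is finite on $\Theta$. It
is bounded on every subset of $\Theta_K$ on which the first $K$ levels are
bounded.

For $n<\infty$ the map $\varphi^{t,n}_\sigma$ preserves $\Theta$ and $\mu$,
since it acts on finitely many coordinates by affine isometries which depend
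only on the remaining ones. It is the flow of a vector field $F_n(t,\cdot)$ on
$\Omega_1\times\dots\times\Omega_n$, with components
\[
1_Q(t)L_k\chi_k(t)\big(\xi_Q'-p_Qv_k',\ i(\eta_Q-G_Q)\big).
\]
This field is smooth and uniformly Lipschitz in $\omega$. Together with its
$\omega$-derivatives it is jointly continuous, because $1_Q\chi_k$ is
continuous.

If $\omega\in\Theta_K$ and $t\in Q\in\kD_{K+1}$, then $z_Q\le1$. Hence $p$ and
$G$ vanish for the cells of level $k>K+1$ which contain $t$. On $\Theta_K$,
therefore, $\varphi^{t,\infty}_\sigma$ differs from $\varphi^{t,K+1}_\sigma$
only by linear isometries of the levels $k>K+1$, which preserve $O_k$ and
$\mu_k$. It follows that $\varphi^{t,\infty}_\sigma$ also preserves $\Theta$
and $\mu$.

\subsubsection*{The spaces and the generators}

Let $Y_0:=L^1(\Theta,N^2\mu)$, a separable space. Let $\kC_K$ consist of the
functions
\[
f_0(\omega_1,\dots,\omega_K)\prod_{k>K}1_{O_k}(\omega_k),\qquad f_0\in C^1_c.
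\]
By truncation, martingale convergence and smoothing, $\bigcup_{K\ge n}\kC_K$ is
dense in $Y_0$ for each $n$.

Let $\kH_n$ be the set of functions $h$ on $\Theta$ such that $|h|\le1$ and
\[
|h(\omega)-h(\tilde\omega)|\le d_{n,j}(\omega,\tilde\omega)\quad
\text{whenever }j\ge0\text{ and }N(\omega),N(\tilde\omega)\le8^j.
\]
These functions depend continuously on the first $n$ levels and do not depend
on the others. We define seminorms of Kantorovich--Rubinstein type, increasing
in $n$, by
\[
|f|_n:=\sup_{h\in\kH_n}|\du{f}{h}|,\qquad\du{f}{h}:=\int fh\,d\mu.
\]
Every bounded Lipschitz function of the first $n$ levels is a multiple of an
element of $\kH_n$. Hence $\|f\|_{X_0}:=\sup_n|f|_n\le\|f\|_{Y_0}$ is a norm on
$Y_0$. Let $X_0$ be the completion. The seminorms and the pairings extend to
$X_0$ by continuity.

\begin{lem}\label{gen}
Let $1\le n\le\infty$. The formula
$e^{-\sigma A_n(t)}f:=f\circ\varphi^{t,n}_{-\sigma}$ defines $C_0$-groups on
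$Y_0$ and $X_0$, which depend strongly continuously on $t$. Moreover:
\begin{itemize}
\item[\rm(i)] Products of these groups with monotone times $t_i$ and with
$\sigma_i$ of a common sign are bounded by $100^{1+\sum|\sigma_i|}$, in $Y_0$
and in each seminorm $|\cdot|_l$.
\item[\rm(ii)] $Y_0\subseteq\dom(A_n(t))$ and
$\|A_n(t)\|_{\kB(Y_0,X_0)}\le6$. For $f\in Y_0$ the function $A_n(\cdot)f$ is
continuous in $X_0$.
\item[\rm(iii)] $|A_\infty(t)f-A_n(t)f|_n=0$ for $f\in Y_0$ and $n<\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Phi$ be a sweep which is a $\mu$-preserving bijection of $\Theta$. By
Lemma \ref{lip} we have $N^2\circ\Phi\le64N^2$, and $h\circ\Phi\in100\kH_l$ for
$h\in\kH_l$. So $f\mapsto f\circ\Phi^{-1}$ is bounded by $64$ in $Y_0$ and by
$100$ in $|\cdot|_l$. Splitting a product into pieces of total duration at most
$1$ gives (i).

For $n<\infty$ and $f\in\kC_K$, $K\ge n$, the function
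$f\circ\varphi^{t,n}_{-\sigma}\in Y_0$ is continuous in $(t,\sigma)$. It is
differentiable in $\sigma$, and $A_n(t)f=F_n(t,\cdot)\cdot\nabla f$ is
continuous in $t$. For $n=\infty$ the description of the flow on $\Theta_K$
gives
\begin{equation}\label{trunc}
e^{-\sigma A_\infty(t)}f=e^{-\sigma A_{K+1}(t)}f,\qquad f\in\kC_K.
\end{equation}
The continuity properties of the groups follow by density, first for finite
$n$ and then for $n=\infty$.

Let $|\sigma|\le1$, $\omega\in\Theta$ and $N=N(\omega)$. Take the least
$j\ge0$ with $N\le8^j$, so that $2^j\le2N$. Since $\sum_{Q\ni t}p_Q\le1$,
\[
d_{l,j+1}(\omega,\varphi^{t,n}_\sigma\omega)\le(2^j+1)(N+1)|\sigma|
\le6N^2|\sigma|.
\]
Hence $\|e^{-\sigma A_n(t)}f-f\|_{X_0}\le6|\sigma|\,\|f\|_{Y_0}$. This gives
$\|A_n(t)f\|_{X_0}\le6\|f\|_{Y_0}$ on the domain of the part of $A_n(t)$ in
$Y_0$. That domain is dense in $Y_0$ and $A_n(t)$ is closed, so the inclusion
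and the bound in (ii) follow. The continuity of $A_n(\cdot)f$ now follows by
density and \eqref{trunc}.

Assertion (iii) holds because $\varphi^{t,n}_\sigma$ and
$\varphi^{t,\infty}_\sigma$ act in the same way on the first $n$ levels.
\end{proof}

\begin{lem}\label{approx}
Let $0<s<t<1$. There are $f\in Y_0$, $c>0$, an integer $K$, functions
$h_l\in\kH_l$ and functions $u_n\in C([s,t],Y_0)\cap C^1([s,t],X_0)$,
$n<\infty$, such that:
\begin{itemize}
\item[\rm(i)] $u_n'+A_nu_n=0$, $u_n(s)=f$ and
$\|u_n(r)\|_{Y_0}\le64\|f\|_{Y_0}$;
\item[\rm(ii)] $\du{u_n(t)}{h_l}\ge2c$ for $K<l\le n$;
\item[\rm(iii)] $\du{x}{h_l}\to0$ as $l\to\infty$, for every $x\in X_0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Phi^n_r$ be the flow of the time-dependent field $F_n$ from time $s$ to
time $r$. It preserves $\mu$, because $F_n(r,\cdot)$ is divergence free. By the
argument used for finite compositions, it is the sweep with
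\[
\tau_Q=m_Q=L_k\int_{Q\cap[s,r]}\chi_k\quad(k\le n),\qquad\tau_Q=0\quad(k>n).
\]
Put $u_n(r):=f\circ(\Phi^n_r)^{-1}$. The bound in (i) holds by Lemma \ref{lip}.
For $f\in\kC_{K'}$, $K'\ge n$, the equation in (i) is a classical transport
equation. Its integrated form, and continuity in $Y_0$, extend to all
$f\in Y_0$ by density and Lemma \ref{gen}(ii). So (i) holds for every
$f\in Y_0$.

Let
\[
h_l(\omega):=\min\Big\{1,\ \frac1{L_l}\sum_{Q\in\kD_l}|\eta_Q|\Big\}\in\kH_l.
\]
On $\Theta_{K'}$ we have $h_l\le L_l^{-1}$ for $l>K'$. Dominated convergence
gives (iii) on $Y_0$, and density gives it on $X_0$.

Put $c:=\frac18\int_s^t\chi>0$, and choose $K$ so large that
$\epsilon:=\sum_{k>K}L_k^{-1}\le c/3$. Let $f\in\kC_K$ be a probability density
supported where $\min\xi_Q>4$ for all cells of level at most $K$. Apply
$\Phi^n_t$ to a point at which $f\ne0$. By induction along $\prec$, we have
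$p_Q=0$ and $G_Q=1$ on the levels $k\le K$. Write $p_k(r)$ and $G_k(r)$ for
$p_Q$ and $G_Q$ when $r\in Q\in\kD_k$. For $K<k\le n$, Lemma \ref{lip}(i) gives
$\int_s^t\chi_kp_k\le7/L_k$. Thus for $K<l\le n$
\[
\frac1{L_l}\sum_{Q\in\kD_l}\tau_QG_Q=\int_s^t\chi_lG_l
\ge\int_s^t\chi\Big(1-\sum_{K<k\le l}p_k\Big)\ge8c-7\epsilon.
\]
Since $|\eta_Q^+|\ge\frac12\tau_QG_Q-L_l^{-1}$, the value of $h_l$ at the image
point is at least $4c-\frac92\epsilon\ge2c$. This proves (ii).
\end{proof}

The last step combines countably many copies of this system. The norm is
suggested by the non-trivial twisted sums with $C(K)$ spaces studied in
\cite{CCKY}. Let $Y:=\ell^1(Y_0)$, and let $X$ be the completion of the
finitely supported sequences $x=(x_l)_{l\ge1}$ in $X_0$ under the norm
\begin{equation}\label{norm}
\|x\|_X:=\sup\Big\{\sum_{i=1}^m|x_{l_i}|_{l_{i+1}}:\ m\ge1,\
l_1<\dots<l_{m+1}\Big\}.
\end{equation}
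Since $\sup_l\|x_l\|_{X_0}\le\|x\|_X\le\sum_l\|x_l\|_{X_0}$, the coordinates
are continuous on $X$, and $Y$ is densely and continuously embedded in $X$.
Both spaces are separable. Let $e^{-\sigma A(t)}$ act as
$e^{-\sigma A_\infty(t)}$ in every coordinate. We arrive at the following
theorem.

\begin{theo}\label{counter}
The operators $A(t)$, $t\in(0,1)$, are group generators in $X$ and satisfy the
forward and backward Kato conditions of order $\infty$ with respect to $Y$. For
each $y\in Y$ the function $A(\cdot)y$ is continuous in $X$. Nevertheless, for
no $0<s<t<1$ is there a strongly continuous $V:[s,t]\to\kB(X)$ with
\begin{equation}\label{V}
V(r)y=y-\int_r^tV(\rho)A(\rho)y\,d\rho,\qquad y\in Y,\quad s\le r\le t.
\end{equation}
In particular, neither the forward nor the bidirectional equation \eqref{eq}
has a solution on any subinterval, for any $p\in[1,\infty)$.
\end{theo}

\begin{proof}
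The bounds of Lemma \ref{gen}(i) hold in each seminorm, so they carry over to
$X$, and they clearly carry over to $Y$. Strong continuity of the groups in
$\sigma$ and $t$, and the statements of Lemma \ref{gen}(ii), pass from finitely
supported sequences to all sequences by density and closedness. This proves the
first two assertions.

Suppose that $V$ exists. For $u\in C([s,t],Y)\cap C^1([s,t],X)$, equation
\eqref{V} gives $(Vu)'=V(u'+Au)$ and $V(t)=I$. Hence
\begin{equation}\label{err}
\|u(t)-V(s)u(s)\|_X\le\sup_r\|V(r)\|\int_s^t\|u'(r)+A(r)u(r)\|_X\,dr.
\end{equation}
Take $f,c,K,h_l,u_n$ from Lemma \ref{approx}. Let $\iota_l:X_0\to X$ be the
embedding as the $l$-th coordinate, and let $x^l\in X_0$ be the $l$-th
coordinate of $V(s)\iota_lf$. By Lemma \ref{approx}(iii) we can choose
$K<l_1<l_2<\dots$ such that
\[
|\du{x^{l_i}}{h_{l_{i+1}}}|\le c,\qquad i\ge1.
\]
Fix $m$, put $n:=l_{m+1}$, and for signs $\epsilon_i=\pm1$ consider
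$u:=\sum_{i\le m}\epsilon_i\iota_{l_i}u_n$. Then
\[
u'+Au=\sum_{i\le m}\epsilon_i\iota_{l_i}q,\qquad q:=(A_\infty-A_n)u_n,
\]
and $|q|_n=0$ by Lemma \ref{gen}(iii). Evaluate the sum in \eqref{norm} for
this vector along any chain $k_1<k_2<\dots$. The $i$-th term vanishes unless
$k_i\le n<k_{i+1}$, which happens for at most one $i$. Therefore
\[
\|u'+Au\|_X\le\|q\|_{X_0}\le12\cdot64\,\|f\|_{Y_0}.
\]
So the right-hand side of \eqref{err} is bounded by a constant $\Gamma$ which
depends neither on $m$ nor on the signs. Using the chain $l_1<\dots<l_{m+1}$ on
the left-hand side, we get
\[
\sum_{i=1}^m\Big|u_n(t)-\sum_{j=1}^m\epsilon_i\epsilon_j
\big(V(s)\iota_{l_j}f\big)_{l_i}\Big|_{l_{i+1}}\le\Gamma.
\]
Average over all choices of signs. By convexity and Lemma \ref{approx}(ii),
\[
\Gamma\ge\sum_{i=1}^m|u_n(t)-x^{l_i}|_{l_{i+1}}
\ge\sum_{i=1}^m|\du{u_n(t)-x^{l_i}}{h_{l_{i+1}}}|\ge mc.
\]
This is impossible for large $m$. The last assertion follows because, by
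\eqref{kato}, a solution $U$ would give $V=U(t,\cdot)$.
\end{proof}

Thus the alternative $(B_1)$ or $(B_2)$ cannot be omitted from Theorem
\ref{main} or Corollary \ref{bidir}. Nor can $(A_1)$--$(A_3)$ simply be omitted
from Theorems 4.6 and 4.13 of \cite{NZ}.

\end{document}
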